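\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\va}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Stability of half-degree point defects]{A short proof of the stability of half-degree point defects in 2-D nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

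\begin{abstract}
We give a short proof that the half-degree point defect profiles of the Landau-de Gennes model are stable in $\R^2$, and that their only null directions come from translations and rotations. It rests on one substitution in the eigenframe of the profile and on Wirtinger's inequality.
\end{abstract}

\maketitle

\section{Introduction}

A defect of a nematic liquid crystal is a place where the molecules have no preferred direction. The Oseen-Frank model sees it only as a singularity of a unit vector field. The Landau-de Gennes model \cite{dGP} resolves its core, by using an order parameter with values in
\[
\cQ=\big\{Q\in\R^{3\times3}:\ Q=Q^T,\ \tr Q=0\big\}.
\]
With one elastic constant $L>0$ and material constants $a,b,c>0$, the energy is
\begin{equation}\label{energy}
\mathcal{F}_{LG}[Q]=\int\Big\{\frac L2|\nabla Q|^2-\frac{a^2}{2}|Q|^2-\frac{b^2}{3}\tr(Q^3)+\frac{c^2}{4}|Q|^4\Big\}\ud x,
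\end{equation}
and equilibria solve
\begin{equation}\label{EL}
L\Delta Q=-a^2Q-b^2\Big(Q^2-\frac13|Q|^2\II\Big)+c^2|Q|^2Q.
\end{equation}

The model profile of a point defect in $\R^3$ is the hedgehog, whose stability depends on the temperature \cite{INSZ1}. In $\R^2$, the model profiles of degree $k/2$, $k\in\mathbb{Z}\setminus\{0\}$, are the radial solutions \cite{DRSZ,HQZ}
\begin{equation}\label{ansatz}
Q=u(r)F_1+v(r)F_2,\qquad F_1=\nn\otimes\nn-\mm\otimes\mm,\qquad F_2=3\ee_3\otimes\ee_3-\II.
\end{equation}
Here $(r,\va)$ are polar coordinates and
\[
\nn=\big(\cos\tfrac{k\va}2,\ \sin\tfrac{k\va}2,\ 0\big),\qquad \mm=\big(-\sin\tfrac{k\va}2,\ \cos\tfrac{k\va}2,\ 0\big).
\]

Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ2} constructed these solutions and showed that they are unstable for $|k|>1$. Stability for $k=\pm1$ was proved by Geng, Wang, Zhang and Zhang \cite{GWZZ} and by Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ3}; see \cite{GW} for a singular bulk potential. Both proofs resemble the analysis of the Ginzburg-Landau vortex \cite{LL,Mi,DFK}. They expand the perturbation in Fourier series and treat the resulting one-dimensional systems by Hardy decompositions. In \cite{GWZZ} this takes five integral identities and two different reductions to the lowest mode, one for the in-plane components and one for the out-of-plane components.

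The purpose of this paper is to prove the theorem of \cite{GWZZ} without a mode-by-mode analysis. In the frame $(\nn,\mm,\ee_3)$, the in-plane and out-of-plane components have the same structure. After removing the angular mean, we divide each component by the radial factor of the corresponding symmetry mode. The second variation then becomes the single expression \eqref{main-id}, whose terms are squares or are non-negative by Wirtinger's inequality on each circle. The angular mean is handled by the same substitution with other weights.

Several ingredients are borrowed. The substitution is the classical ground state, or Hardy, decomposition, used for $Q$-tensors in \cite{INSZ1,INSZ3,GWZZ}. The weights $u'$, $v'$, $u/r$ and the logarithmic cut-off appear in \cite{GWZZ}. So does the idea of deducing monotonicity from stability, which is carried out there by a formal computation. Our proof does not, however, invoke any result of these papers.

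\section{Stability of the radial solutions with $k=\pm1$}

After replacing $Q$ by $c^2Q/b^2$ and $x$ by $b^2x/(c\sqrt L)$, we may assume that $L=b=c=1$ and $a^2=t>0$. Let $|k|=1$ and put $S=|Q|^2-t=2u^2+6v^2-t$. For the fields \eqref{ansatz}, equation \eqref{EL} reads
\begin{equation}\label{ODE}
\left\{
\begin{aligned}
\Delta u-\frac{u}{r^2}&=h(u,v):=u(S+2v),\\
\Delta v&=g(u,v):=v(S-v)+\frac13u^2,
\end{aligned}\right.
\end{equation}
where $\Delta=\partial_r^2+r^{-1}\partial_r$ on radial functions. The boundary conditions are
\[
u(0)=0,\quad v'(0)=0,\quad u(\infty)=\frac{s_+}2,\quad v(\infty)=-\frac{s_+}6,\qquad s_+=\frac{1+\sqrt{1+24t}}4.
\]
The solutions of this problem are the critical points of the reduced energy
\begin{equation}\label{reduced}
E(u,v)=\int_0^\infty\Big\{u'^2+3v'^2+\frac{u^2}{r^2}-t(u^2+3v^2)-2v(v^2-u^2)+(u^2+3v^2)^2\Big\}r\ud r.
\end{equation}
Set
\[
P_0=g_v=S-2v+12v^2,\quad P_1=h_u=S+2v+4u^2,\quad \beta=h_v=3g_u=2u(1+6v).
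\]
A critical point is \emph{stable} if the second variation of $E$ is non-negative, that is, if
\begin{equation}\label{J}
\cJ(\xi_0,\xi_1):=\int_0^\infty\Big\{3\xi_0'^2+\xi_1'^2+3P_0\xi_0^2+2\beta\xi_0\xi_1+\Big(P_1+\frac1{r^2}\Big)\xi_1^2\Big\}r\ud r\ge0
\end{equation}
for all $\xi_0,\xi_1\in C_c^\infty(0,\infty)$. The solutions found in \cite{INSZ2} are stable and satisfy, on $(0,\infty)$:
\begin{itemize}
\item[(H1)] $u>0$, $v<0$, $u+3v<0$ and $u^2+3v^2<s_+^2/3$;
\item[(H2)] $v>-s_+/6>-1/6$ if $t<1/3$;
\item[(H3)] $v<-s_+/6<-1/6$ if $t>1/3$;
\item[(H4)] $v\equiv-1/6$ if $t=1/3$.
\end{itemize}
We show in the appendix that stability and (H1)--(H4) imply
\begin{itemize}
\item[(H5)] $u'>0$, and $\beta v'<0$ if $t\neq1/3$.
\end{itemize}

By (H1), $Q$ is a bounded solution of \eqref{EL} in $\R^2\setminus\{0\}$. The singularity at the origin is therefore removable, $Q$ is smooth, and interior elliptic estimates show that $\nabla Q$ is bounded. The linearization of \eqref{EL} at $Q$ is
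\[
\cL V=-\Delta V+SV-\Big(QV+VQ-\frac23\tr(QV)\II\Big)+2\tr(QV)Q.
\]
As in \cite{GWZZ}, let
\begin{gather*}
E_0=\frac{F_2}{\sqrt6},\qquad E_1=\frac{F_1}{\sqrt2},\qquad E_2=\frac{\nn\otimes\mm+\mm\otimes\nn}{\sqrt2},\\
E_3=\frac{\ee_1\otimes\ee_3+\ee_3\otimes\ee_1}{\sqrt2},\qquad E_4=\frac{\ee_2\otimes\ee_3+\ee_3\otimes\ee_2}{\sqrt2}.
\end{gather*}
We can now state the theorem.

\begin{theorem}\label{thm}
Let $k=\pm1$, and let $(u,v)$ be a stable critical point of \eqref{reduced} satisfying {\rm(H1)--(H4)}. Then $Q=uF_1+vF_2$ is a local minimizer of \eqref{energy}, in the sense that
\begin{equation}\label{I}
\cI(V):=\int_{\R^2}\Big\{|\nabla V|^2-t|V|^2-2\tr(QV^2)+|Q|^2|V|^2+2\big(\tr(QV)\big)^2\Big\}\ud x\ge0
\end{equation}
for all $V\in H^1(\R^2,\cQ)$. Equality holds if and only if $V$ lies in $\cK=\spn\{V_0,\dots,V_4\}$, where
\begin{align*}
V_0&=uE_2,\\
V_1&=(u'E_1+\sqrt3v'E_0)\cos\va-\frac{ku}rE_2\sin\va,\\
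V_2&=(u'E_1+\sqrt3v'E_0)\sin\va+\frac{ku}rE_2\cos\va,\\
V_3&=(u\cos k\va-3v)E_3+u\sin k\va\,E_4,\\
V_4&=u\sin k\va\,E_3-(u\cos k\va+3v)E_4.
\end{align*}
Furthermore, $\cK$ is exactly the space of bounded solutions of $\cL V=0$ in $\R^2$.
\end{theorem}

\begin{remark}\label{rem:sym}
Up to constant factors, $V_1,V_2$ are $\partial_1Q,\partial_2Q$, and $V_0,V_3,V_4$ are the commutators of $Q$ with the generators of the rotations about $\ee_3,\ee_2,\ee_1$. Hence
\[
\cK=\big\{e\cdot\nabla Q+AQ-QA:\ e\in\R^2,\ A\in\R^{3\times3},\ A^T=-A\big\}.
\]
Since \eqref{EL} is invariant under translations and under $Q\mapsto RQR^T$, $R\in SO(3)$, every element of $\cK$ is a bounded solution of $\cL V=0$. Formula \eqref{K} below shows that no nonzero element of $\cK$ is in $L^2$. Within $H^1$, equality in \eqref{I} thus means $V=0$. The last sentence of the theorem is added so that the five null directions are accounted for.
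\end{remark}

\begin{remark}
The equality statement requires that $\cJ$ have no kernel. This point is not addressed in the arXiv version of \cite{GWZZ}. In \cite{INSZ3} it is proved for $t\ge1/3$, with an extension to $t\ge7/75$ indicated, and the kernel of $\cJ$ is left in the statement of the stability theorem. Proposition \ref{prop:mean} settles it for all $t>0$.
\end{remark}

\section{The second variation in the eigenframe of $Q$}

The reflection $x_2\mapsto-x_2$ exchanges the cases $k=\pm1$, together with their spaces $\cK$. We therefore take $k=1$. In the frame $(\nn,\mm,\ee_3)$ we write
\[
Q=\begin{pmatrix}u-v&0&0\\0&-u-v&0\\0&0&2v\end{pmatrix},\qquad
V=\begin{pmatrix}w_1-w_0&w_2&w_3\\ w_2&-w_1-w_0&w_4\\ w_3&w_4&2w_0\end{pmatrix}.
\]
The vectors $\nn,\mm$ change sign after one turn. Hence $w_0,w_1,w_2$ are $2\pi$-periodic in $\va$, while $w_3,w_4$ are $2\pi$-antiperiodic. With $d_0=3$ and $d_1=\dots=d_4=1$, we have
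\begin{gather*}
\tfrac12|V|^2=\sum_{i=0}^4d_iw_i^2,\qquad \tr(QV)=2uw_1+6vw_0,\\
\tr(QV^2)=6vw_0^2-4uw_0w_1-2v(w_1^2+w_2^2)+(u+v)w_3^2+(v-u)w_4^2.
\end{gather*}
Since $\nn_\va=\frac12\mm$ and $\mm_\va=-\frac12\nn$, the quantity $\frac12|V_\va|^2$ equals
\[
\cA(w)=3w_{0\va}^2+(w_{1\va}-w_2)^2+(w_{2\va}+w_1)^2+(w_{3\va}-\tfrac12w_4)^2+(w_{4\va}+\tfrac12w_3)^2.
\]
Putting $P_2=S+2v$, $P_3=S-u-v$ and $P_4=S+u-v$, we obtain
\begin{equation}\label{Iw}
\frac12\cI(V)=\int_{\R^2}\Big\{\sum_{i=0}^4d_i\big(w_{ir}^2+P_iw_i^2\big)+2\beta w_0w_1+\frac{\cA(w)}{r^2}\Big\}\ud x.
\end{equation}

Let $\bar w_i(r)$ be the mean of $w_i$ in $\va$ for $i=0,1,2$. Let $\bar V$ be the field with coordinates $(\bar w_0,\bar w_1,\bar w_2,0,0)$, and let $V^\circ=V-\bar V$. The coefficients in \eqref{Iw} depend only on $r$, and $w_3,w_4$ are not coupled to $w_0,w_1,w_2$. Therefore
\begin{equation}\label{split}
\cI(V)=\cI(V^\circ)+\cI(\bar V).
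\end{equation}

In these coordinates, $\cK$ consists of the fields
\begin{equation}\label{K}
w=\Big(v'p,\ \ u'p,\ \ \frac ur\,p'+\alpha u,\ \ (u-3v)q,\ \ -2(u+3v)q'\Big),
\end{equation}
where $\alpha\in\R$, and $p(\va)$, $q(\va)$ solve $p''+p=0$, $q''+\frac14q=0$. Indeed, $\sqrt2V_0,\dots,\sqrt2V_4$ correspond in turn to $\alpha=1$, $p=\cos\va$, $p=\sin\va$, $q=\cos\frac\va2$ and $q=\sin\frac\va2$.

Finally, fix $\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$, and set $\chi_N(r)=\chi(N^{-1}\ln r)$. Then $\chi_N\in C_c^\infty(\R^2\setminus\{0\})$, on each annulus $\chi_N=1$ for $N$ large, and
\begin{equation}\label{cutoff}
\int_{\R^2}|\nabla\chi_N|^2\ud x=\frac{2\pi}N\int_\R\chi'(s)^2\ud s\longrightarrow0\qquad\text{as }N\to\infty.
\end{equation}
In particular $\chi_NV\to V$ in $H^1$ for $V\in C_c^\infty(\R^2,\cQ)$, so $C_c^\infty(\R^2\setminus\{0\},\cQ)$ is dense in $H^1(\R^2,\cQ)$.

\section{An integral identity and an inequality on the circle}

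Let $V\in C_c^\infty(\R^2\setminus\{0\},\cQ)$. Let $\phi_0,\dots,\phi_4$ be smooth functions of $r>0$ without zeros, and write $w_i=\phi_if_i$. Then $w_{ir}^2=\phi_i^2f_{ir}^2+\phi_i'(\phi_if_i^2)_r$. Integrating the last term by parts turns \eqref{Iw} into
\begin{equation}\label{hardy}
\frac12\cI(V)=\int_{\R^2}\Big\{\sum_{i=0}^4d_i\Big[\phi_i^2f_{ir}^2+\Big(P_i-\frac{\Delta\phi_i}{\phi_i}\Big)w_i^2\Big]+2\beta w_0w_1+\frac{\cA(w)}{r^2}\Big\}\ud x.
\end{equation}

Formula \eqref{K} suggests the weights
\begin{equation}\label{weights}
(\phi_0,\dots,\phi_4)=\Big(v',\ u',\ \frac ur,\ u-3v,\ -u-3v\Big).
\end{equation}
They satisfy
\begin{equation}\label{phi}
\begin{aligned}
\Delta\phi_0&=P_0\phi_0+\tfrac13\beta\phi_1+r^{-2}\phi_0,\\
\Delta\phi_1&=P_1\phi_1+\beta\phi_0+2r^{-2}(\phi_1-\phi_2),\\
\Delta\phi_2&=P_2\phi_2+2r^{-2}(\phi_2-\phi_1),\\
\Delta\phi_3&=P_3\phi_3+\tfrac12r^{-2}(\phi_3-\phi_4),\\
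\Delta\phi_4&=P_4\phi_4+\tfrac12r^{-2}(\phi_4-\phi_3).
\end{aligned}
\end{equation}
The first two equations are the derivatives of \eqref{ODE}. The third is the equation for $u$ divided by $r$. The last two follow from $\pm h-3g=(\pm u-3v)(S\mp u-v)$.

The pairs $(1,2)$ and $(3,4)$ enter $\cA$ and \eqref{phi} in the same way, with parameter $\kappa=1$ and $\kappa=\frac12$ respectively. One lemma will cover both. Let $X_1$ be the space of smooth $2\pi$-periodic functions with mean zero, and let $X_{1/2}$ be the space of smooth $2\pi$-antiperiodic functions. Elements of $X_\kappa$ have period $2\pi/\kappa$ and mean zero over that period, so Wirtinger's inequality gives
\begin{equation}\label{wirt}
W_\kappa(p):=\int_0^{2\pi}(p'^2-\kappa^2p^2)\ud\va\ge0\qquad\text{for }p\in X_\kappa.
\end{equation}

\begin{lemma}\label{lem}
Let $\kappa\in\{1,\frac12\}$, $p,q\in X_\kappa$ and $\lambda,\mu>0$. Define
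\[
T_\kappa(\lambda,\mu;p,q)=\int_0^{2\pi}\Big\{(\lambda p'-\kappa\mu q)^2+(\mu q'+\kappa\lambda p)^2-2\kappa^2(\lambda-\mu)(\lambda p^2-\mu q^2)\Big\}\ud\va.
\]
Then
\[
T_\kappa(\lambda,\mu;p,q)\ge\frac{2\lambda\mu}{\lambda^2+\mu^2}\int_0^{2\pi}\Big\{\lambda^2(p'-\kappa q)^2+\mu^2(q'+\kappa p)^2\Big\}\ud\va.
\]
\end{lemma}

\begin{proof}
Put $W=\lambda^2W_\kappa(p)+\mu^2W_\kappa(q)$ and $M=\int_0^{2\pi}\{\kappa^2(p^2+q^2)+2\kappa pq'\}\ud\va$. As $pq$ is $2\pi$-periodic, $\int p'q=-\int pq'$. Expanding the squares, we find that $T_\kappa=W+2\lambda\mu M$ and that the integral on the right equals $W+(\lambda^2+\mu^2)M$. The claim follows because $W\ge0$ and $2\lambda\mu\le\lambda^2+\mu^2$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

In the next two propositions, $V\in C_c^\infty(\R^2\setminus\{0\},\cQ)$, and $\gamma$ denotes a positive continuous function of $r\in(0,\infty)$ that depends only on $(u,v)$.

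\subsection{Non-negativity of $\cI(V^\circ)$}

\begin{proposition}\label{prop:osc}
Suppose that $\bar V=0$, and let $f_i=w_i/\phi_i$ for $1\le i\le4$, with the weights \eqref{weights}. Then
\begin{align*}
\cI(V)\ge\int_{\R^2}\gamma\Big\{&\sum_{i=1}^4f_{ir}^2+(w_0-v'f_1)^2+(f_{1\va}-f_2)^2+(f_{2\va}+f_1)^2\\
&+(f_{3\va}-\tfrac12f_4)^2+(f_{4\va}+\tfrac12f_3)^2\Big\}\ud x.
\end{align*}
\end{proposition}

\begin{proof}
By (H1) and (H5), $\phi_1,\dots,\phi_4$ are positive. Assume first that $t\ne1/3$. Then $\phi_0=v'$ has no zeros, and we put $f_0=w_0/\phi_0$. By \eqref{phi},
\begin{align*}
&\sum_{i=0}^4d_i\Big(P_i-\frac{\Delta\phi_i}{\phi_i}\Big)w_i^2+2\beta w_0w_1=-\beta u'v'(f_0-f_1)^2\\
&\qquad-\frac1{r^2}\Big\{3\phi_0^2f_0^2+2(\phi_1-\phi_2)(\phi_1f_1^2-\phi_2f_2^2)+\frac12(\phi_3-\phi_4)(\phi_3f_3^2-\phi_4f_4^2)\Big\}.
\end{align*}
Hence \eqref{hardy} becomes
\begin{equation}\label{main-id}
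\begin{aligned}
\frac12\cI(V)={}&\int_{\R^2}\Big\{\sum_{i=0}^4d_i\phi_i^2f_{ir}^2-\beta u'v'(f_0-f_1)^2\Big\}\ud x\\
&+\int_0^\infty\Big\{3\phi_0^2W_1(f_0)+T_1(\phi_1,\phi_2;f_1,f_2)+T_{1/2}(\phi_3,\phi_4;f_3,f_4)\Big\}\frac{\ud r}r.
\end{aligned}
\end{equation}
Here $-\beta u'v'>0$ by (H5). On each circle, $f_0,f_1,f_2\in X_1$ and $f_3,f_4\in X_{1/2}$. The proposition now follows from \eqref{wirt} and Lemma \ref{lem}.

If $t=1/3$, then $\beta=v'=0$, and we leave $w_0$ as it is. Formula \eqref{main-id} holds with the terms containing $f_0$ replaced by $3\int_{\R^2}(|\nabla w_0|^2+P_0w_0^2)\ud x$. Since $P_0=\frac12+2u^2>0$, the conclusion is the same.
\end{proof}

\subsection{Non-negativity of $\cI(\bar V)$}

The inequality $\cI(\bar V)\ge0$ is immediate from \eqref{J} and the first step of the proof below. The rest of that proof is needed only for the case of equality.

\begin{proposition}\label{prop:mean}
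Suppose that $V=\bar V$. Then
\[
\cI(V)\ge\int_{\R^2}\gamma\Big\{w_0^2+w_1^2+\big((w_2/u)'\big)^2\Big\}\ud x.
\]
\end{proposition}

\begin{proof}
Now $\cA(w)=w_1^2+w_2^2$. We use \eqref{hardy} with $u$ as the weight for $w_2$. Since $\Delta u=(P_2+r^{-2})u$, the contribution of $w_2$ is $\int_{\R^2}u^2((w_2/u)')^2\ud x$. The contribution of $(w_0,w_1)$ is $2\pi\cJ(w_0,w_1)$.

For any nowhere vanishing weights $\psi_0,\psi_1$, identity \eqref{hardy} bounds the latter contribution from below by the integral of
\[
R=3\Big(P_0-\frac{\Delta\psi_0}{\psi_0}\Big)w_0^2+2\beta w_0w_1+\Big(P_1+\frac1{r^2}-\frac{\Delta\psi_1}{\psi_1}\Big)w_1^2.
\]
It suffices to choose $\psi_0,\psi_1$ so that $R$ is positive definite in $(w_0,w_1)$ for each $r>0$.

If $t\ge1/3$, take $(\psi_0,\psi_1)=(v,u)$. By \eqref{ODE},
\[
R=\big(2uw_1+(1+6v)w_0\big)^2-\Big(1+15v+\frac{u^2}v\Big)w_0^2,
\]
which is positive definite because $u>0$ and $v\le-1/6$.

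If $t<1/3$, take $(\psi_0,\psi_1)=(rv'+2v,\ ru'+2u)$. By (H1), (H2) and (H5), we have $\psi_0<0<\psi_1$ and $\beta>0$. Put $\theta=t+|Q|^2>0$. Euler's relation for homogeneous polynomials gives
\[
ug_u+vg_v-2g=\theta v,\qquad uh_u+vh_v-2h=\theta u.
\]
Applying $r\partial_r+4$ to \eqref{ODE}, and using $(r\partial_r+4)\Delta=\Delta(r\partial_r+2)$ and the same rule for multiplication by $r^{-2}$, we get
\[
\Delta\psi_0=P_0\psi_0+\tfrac13\beta\psi_1-2\theta v,\qquad
\Delta\psi_1-\frac{\psi_1}{r^2}=P_1\psi_1+\beta\psi_0-2\theta u.
\]
Therefore
\[
R=2\theta\Big(\frac{3v}{\psi_0}w_0^2+\frac u{\psi_1}w_1^2\Big)-\beta\psi_0\psi_1\Big(\frac{w_0}{\psi_0}-\frac{w_1}{\psi_1}\Big)^2,
\]
which is again positive definite.
\end{proof}

\begin{remark}
The positivity of $\cJ$ for $t\ge1/3$ is due to \cite{INSZ3}. The weights used for $t<1/3$ are the coordinates of $x\cdot\nabla Q+2Q$. Combining a solution with its dilation mode is a familiar device for scalar equations; see \cite{Kw}, and \cite{Du} for a recent use in a chiral magnetic model.
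\end{remark}

\subsection{End of the proof}

By \eqref{split} and the two propositions, $\cI\ge0$ on $C_c^\infty(\R^2\setminus\{0\},\cQ)$. This space is dense in $H^1$ and $\cI$ is continuous on $H^1$, so \eqref{I} holds.

Let $V$ be a bounded solution of $\cL V=0$; it is smooth by elliptic regularity. Testing the equation with $\chi_N^2V$ and using \eqref{cutoff}, we obtain
\[
\cI(\chi_NV^\circ)+\cI(\chi_N\bar V)=\cI(\chi_NV)=\int_{\R^2}|\nabla\chi_N|^2|V|^2\ud x\longrightarrow0.
\]
On each annulus $\chi_N=1$ for large $N$. So the integrand of Proposition \ref{prop:osc} vanishes identically for $V^\circ$, and that of Proposition \ref{prop:mean} vanishes identically for $\bar V$.

For $\bar V$, this means that $\bar w_0=\bar w_1=0$ and $\bar w_2=\alpha u$ with $\alpha$ constant. For $V^\circ$, it means that $f_1=p$ and $f_3=q$ depend only on $\va$, and that
\[
w_0=v'p,\qquad f_2=p',\qquad p''+p=0,\qquad f_4=2q',\qquad q''+\tfrac14q=0.
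\]
Thus $V$ has the form \eqref{K}, so $V\in\cK$. Together with Remark \ref{rem:sym}, this proves the last statement of the theorem.

Finally, let $V\in H^1$ with $\cI(V)=0$. Then $V$ minimizes $\cI$, so $\cL V=0$. It follows that $V\in H^2(\R^2)\subset L^\infty(\R^2)$, and hence $V\in\cK$. Conversely, if $V\in\cK\cap H^1$, then $\cL V=0$, which gives $\cI(V)=0$. \qed

\section{Appendix: the monotonicity property (H5)}

We use only \eqref{J}, (H1)--(H4), \eqref{cutoff} and the first two equations of \eqref{phi}. Let $\sigma=1$ if $t\ge1/3$ and $\sigma=-1$ if $t<1/3$, so that $\sigma\beta\le0$. The functions
\[
\xi_0=\sigma\min(\sigma v',0),\qquad\xi_1=\min(u',0)
\]
are locally Lipschitz, and they are bounded because $\nabla Q$ is. Multiply the first two equations of \eqref{phi} by $3\chi_N^2\xi_0$ and $\chi_N^2\xi_1$, add them, and integrate by parts. This gives
\begin{align*}
&\int_0^\infty\chi_N'^2(3\xi_0^2+\xi_1^2)\,r\ud r=\cJ(\chi_N\xi_0,\chi_N\xi_1)\\
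&\qquad+\int_0^\infty\chi_N^2\Big\{\frac{3\xi_0^2+\xi_1^2}{r^2}-\frac{2u\xi_1}{r^3}+\beta\xi_0(u'-\xi_1)+\beta\xi_1(v'-\xi_0)\Big\}r\ud r.
\end{align*}
By approximation, \eqref{J} holds for Lipschitz functions with compact support in $(0,\infty)$, so the term $\cJ$ is non-negative. Each of the four terms in braces is non-negative too, since
\[
\xi_1\le0\le u'-\xi_1,\qquad\beta(v'-\xi_0)\le0\le\beta\xi_0.
\]
The left-hand side tends to zero by \eqref{cutoff}. Hence $\xi_0=\xi_1=0$, that is, $u'\ge0$ and $\sigma v'\ge0$.

A zero of $u'$ would be a minimum of $u'$, whereas \eqref{phi} gives $\Delta u'=\beta v'-2u/r^3<0$ at such a point. So $u'>0$. If $t\ne1/3$, then $\sigma\beta<0$. A zero of $\sigma v'$ would be a minimum at which $\Delta(\sigma v')=\frac13\sigma\beta u'<0$, which is again impossible. So $\sigma v'>0$, and (H5) follows. \qed

\begin{thebibliography}{99}

\bibitem{dGP} P. G. de Gennes and J. Prost, \emph{The Physics of Liquid Crystals}, 2nd ed., Oxford University Press, 1993.

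\bibitem{DFK} M. del Pino, P. Felmer and M. Kowalczyk, \emph{Minimality and nondegeneracy of degree-one Ginzburg-Landau vortex as a Hardy's type inequality}, Int. Math. Res. Not. (2004), no. 30, 1511--1527.

\bibitem{DRSZ} G. Di Fratta, J. M. Robbins, V. Slastikov and A. Zarnescu, \emph{Half-integer point defects in the $Q$-tensor theory of nematic liquid crystals}, J. Nonlinear Sci. 26 (2016), 121--140.

\bibitem{Du} X. Duan, \emph{Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy}, arXiv:2610.39651.

\bibitem{GW} Z. Geng and W. Wang, \emph{Point defects in 2-D liquid crystals with singular potential: profiles and stability}, arXiv:1911.11258.

\bibitem{GWZZ} Z. Geng, W. Wang, P. Zhang and Z. Zhang, \emph{Stability of half-degree point defect profiles for 2-D nematic liquid crystal}, Discrete Contin. Dyn. Syst. 37 (2017), 6227--6242; arXiv:1601.02845.

\bibitem{HQZ} Y. Hu, Y. Qu and P. Zhang, \emph{On the disclination lines of nematic liquid crystals}, Commun. Comput. Phys. 19 (2016), 354--379.

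\bibitem{INSZ1} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{Stability of the melting hedgehog in the Landau-de Gennes theory of nematic liquid crystals}, Arch. Ration. Mech. Anal. 215 (2015), 633--673.

\bibitem{INSZ2} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{Instability of point defects in a two-dimensional nematic liquid crystal model}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1131--1152.

\bibitem{INSZ3} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, \emph{Stability of point defects of degree $\pm\frac12$ in a two-dimensional nematic liquid crystal model}, Calc. Var. Partial Differential Equations 55 (2016), Art. 119; arXiv:1601.02812.

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Symmetry of the Ginzburg-Landau minimizer in a disc}, Math. Res. Lett. 1 (1994), 701--715.

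\bibitem{Mi} P. Mironescu, \emph{On the stability of radial solutions of the Ginzburg-Landau equation}, J. Funct. Anal. 130 (1995), 334--344.

\end{thebibliography}

\end{document}
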